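# Commuting Sylow subgroups from the class sizes for one prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrán, Felipe, Malle, Moretó, Navarro, Sanus, Solomon and Tiep proved that a Sylow $p$-subgroup of a finite group commutes with a Sylow $q$-subgroup if and only if the $q$-elements have class size prime to $p$ and the $p$-elements have class size prime to $q$. We show that for $p<q$ the first condition alone forces a Sylow $p$-subgroup $P$ to normalize a Sylow $q$-subgroup $Q$. Moreover $C_P(Q)$ is then exactly the set of elements of $P$ of class size prime to $q$, and $[P,Q]=1$ if $p\mid q-1$. Both restrictions on the primes are best possible. We also solve a problem of the same authors: for all primes $p\ne q$, the character table determines whether a Sylow $p$-subgroup normalizes a Sylow $q$-subgroup.

## 1. Introduction

Throughout, $G$ is a finite group, $p$ and $q$ are distinct primes, and $\nu_q(G)$ is the number of Sylow $q$-subgroups of $G$. Thus a Sylow $p$-subgroup normalizes a Sylow $q$-subgroup if and only if $p\nmid\nu_q(G)$. Consider the condition

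$$\mathcal H(q,p):\qquad\text{no $q$-element of $G$ has class size divisible by $p$.}$$

### Known results

Theorem A of [B+] says that $G$ has a nilpotent Hall $\{p,q\}$-subgroup if and only if both $\mathcal H(q,p)$ and $\mathcal H(p,q)$ hold. Theorem B of [B+] extends this to sets of primes. Later work relates nilpotent Hall subgroups to principal blocks [MN] and to numbers of classes [HMM], again through conditions on all the primes involved.

Under $\mathcal H(q,p)$ alone, it was known that $p\nmid\nu_q(G)$ if $G$ is $p$-solvable, if $G$ is $q$-solvable, or if $p=2$ [B+, Theorems 4.1 and 4.3]. A version for $\pi$-separable factorized groups is in [FMO]. The implication fails in general, for example in $M_{23}$ with $(q,p)=(3,5)$.

Section 4 of [B+] poses the problem of whether the character table detects the property $p\nmid\nu_q(G)$, and solves it for $p$-solvable groups. The related results of [IN] and [NR] also assume solvability conditions.

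### New results

**Theorem 1.** *Let $p<q$ and suppose that $G$ satisfies $\mathcal H(q,p)$. Then a Sylow $p$-subgroup $P$ of $G$ normalizes a Sylow $q$-subgroup $Q$ of $G$. For any such pair the following hold.*

*(a) Every $\{p,q\}$-subgroup of $G$ is conjugate to a subgroup of $QP$.*

*(b) For every $X\le P$, the group $C_Q(X)$ is a Sylow $q$-subgroup of $C_G(X)$. In particular $|x^G|_q=|Q:C_Q(x)|$ for all $x\in P$, and*
$$C_P(Q)=\{x\in P:\ q\nmid |x^G|\}.$$

*(c) If $|x^G|_q\le m$ for all $x\in P$, then $|Q:C_Q(P)|\le m^{p/(p-1)}$.*

*(d) If $p\mid q-1$, then $[P,Q]=1$.*

Theorem A of [B+] is symmetric in $p$ and $q$, so its nontrivial direction is the case $m=1$ of (c). Parts (b) and (d) give a stronger criterion.

**Corollary 2.** *Let $p<q$.*

*(a) If $p\mid q-1$ (for instance if $p=2$), then $G$ has a nilpotent Hall $\{p,q\}$-subgroup if and only if $\mathcal H(q,p)$ holds.*

*(b) In general, $G$ has a nilpotent Hall $\{p,q\}$-subgroup if and only if $\mathcal H(q,p)$ holds and a Sylow $p$-subgroup is generated by elements whose class sizes in $G$ are prime to $q$.*

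Theorem B of [B+] improves in the same way.

**Corollary 3.** *Let $\pi$ be a set of primes, and suppose that $\mathcal H(q,p)$ holds for all $p<q$ in $\pi$. Then $G$ has a Hall $\pi$-subgroup $H=\prod_{p\in\pi}P_p$, with $P_p\in\mathrm{Syl}_p(G)$, in which $P_p$ normalizes $P_q$ whenever $p<q$. Every $\pi$-subgroup of $G$ is conjugate into $H$. The group $H$ is nilpotent if and only if, for all $p<q$ in $\pi$ with $p\nmid q-1$, the group $P_p$ is generated by elements whose class sizes in $G$ are prime to $q$.*

The conditions on the primes are exact.

**Theorem 4.** *Fix distinct primes $p$ and $q$.*

*(a) $\mathcal H(q,p)$ implies $p\nmid\nu_q(G)$ for all finite groups $G$ if and only if $p<q$.*

*(b) $\mathcal H(q,p)$ implies the existence of a nilpotent Hall $\{p,q\}$-subgroup for all finite groups if and only if $p\mid q-1$.*

Part (b) corrects a remark in the introduction of the arXiv version of [B+], which says that semi-affine groups give counterexamples for every choice of $p$ and $q$. They do so only when $p\nmid q-1$.

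The last theorem has no restriction on the primes or on the group.

**Theorem 5.** *The character table of $G$ determines whether a Sylow $p$-subgroup of $G$ normalizes a Sylow $q$-subgroup. Equivalently, it determines the set of prime divisors of every Sylow number $\nu_q(G)$.*

The proofs use the classification of finite simple groups. From [B+] we use Theorem 2.2, quoted in Section 3, but not Theorem A.

## 2. Reduction of Theorem 1 to simple groups

We use the following consequence of theorems of Wielandt and P. Hall [Ha, Theorem D5].

**(D)** *If every composition factor of $G$ has a nilpotent Hall $\pi$-subgroup, then $G$ has a solvable Hall $\pi$-subgroup, and every $\pi$-subgroup of $G$ is conjugate into it.*

**Lemma 2.1.** *The property $\mathcal H(q,p)$ passes to normal subgroups, quotients and central extensions.*

*Proof.* The property says that every $q$-element centralizes a Sylow $p$-subgroup, so the first two claims are clear. Let $Z\le Z(G)$, let $P\in\mathrm{Syl}_p(G)$, and let $y$ be a $q$-element with $[P,y]\le Z$. For $x\in P$, the order of $[x,y]$ divides both $|x|$ and $|y|$. Hence $[P,y]=1$. ∎

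Let $N\trianglelefteq G$, $Q\in\mathrm{Syl}_q(G)$ and $P_0\in\mathrm{Syl}_p(N)$. Counting the Sylow $q$-subgroups with a given image in $G/N$ gives

$$\nu_q(G)=\nu_q(G/N)\,\nu_q(NQ).\tag{1}$$

By the Frattini argument, $NC_G(P_0)$ is normal in $G$ and independent of the choice of $P_0$. We consider the condition

$$q\nmid |G:NC_G(P_0)|.\tag{C}$$

**Lemma 2.2.** *(a) If $p\nmid\nu_q(NQ)$, then $p\nmid\nu_q(N)$ and (C) holds.*

*(b) If $p\nmid\nu_q(N)$, (C) holds, and $q\nmid|N_N(P_0):C_N(P_0)|$, then $p\nmid\nu_q(NQ)$.*

*Proof.* (a) We may assume that $P_0$ normalizes $Q$. Then it normalizes $Q\cap N$. By coprime action, $Q=[Q,P_0]C_Q(P_0)\le NC_G(P_0)$.

(b) We may assume that $G=NQ$, so that $G=NC_G(P_0)$. Then $N_G(P_0)=N_N(P_0)C_G(P_0)$. Hence every $q$-element of $N_G(P_0)$ centralizes $P_0$.

Let $Q_0\in\mathrm{Syl}_q(N)$ be normalized by $P_0$, and put $M=N_G(Q_0)\cap N_G(P_0)$. Two Frattini arguments give $G=NN_G(Q_0)=NM$. Let $R\in\mathrm{Syl}_q(M)$. Then $G=NR$, so $Q_0R\in\mathrm{Syl}_q(G)$. The group $P_0$ normalizes $Q_0$ and centralizes $R$, so it normalizes $Q_0R$. ∎

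The next result is proved in Section 3.

**Theorem 2.3.** *If $p<q$, then every finite simple group satisfying $\mathcal H(q,p)$ has a nilpotent Hall $\{p,q\}$-subgroup.*

### Proof of Theorem 1

By Lemma 2.1 and Theorem 2.3, every composition factor of $G$ has a nilpotent Hall $\{p,q\}$-subgroup. We argue by induction on $|G|$. Let $N$ be a minimal normal subgroup of $G$.

Since $N$ has a nilpotent Hall $\{p,q\}$-subgroup, we have $p\nmid\nu_q(N)$ and $q\nmid|N_N(P_0):C_N(P_0)|$. Every $q$-element of $G$ centralizes a Sylow $p$-subgroup of $N$, so (C) holds. Lemma 2.2(b), formula (1) and induction give $p\nmid\nu_q(G)$.

Now let $P$ normalize $Q$. Part (a) follows from (D).

(b) Put $P_0=P\cap N$ and $Q_0=Q\cap N$. The Hall subgroup $Q_0P_0$ of $N$ is nilpotent by (D), so $[P_0,Q_0]=1$.

Let $R\in\mathrm{Syl}_q(C_N(X))$. Apply (D) to $NP$, which has the Hall subgroup $Q_0P$. We obtain $n\in N$ with $(XR)^n\le Q_0P$. Multiplying $n$ by an element of $Q_0$, we may assume that $X^n\le P$. For $x\in X$ we then have $x^{-1}x^n\in P\cap N=P_0$, so $x$ and $x^n$ act in the same way on $Q_0$. Therefore
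$$R^n\le C_{Q_0}(X^n)=C_{Q_0}(X),$$
and $|C_{Q_0}(X)|=|C_N(X)|_q$. By coprime action and induction,
$$|C_Q(X)|=|C_{Q_0}(X)|\,|C_{QN/N}(X)|=|C_N(X)|_q\,|C_{G/N}(X)|_q\ge|C_G(X)|_q .$$

(c) This is a standard averaging argument. Let $V$ run over the factors inside $Q$ of a chief series of $QP$ through $Q$. They are irreducible $\mathbb F_qP$-modules, and $|C_Q(X)|=\prod_V|C_V(X)|$ for all $X\le P$.

Suppose that $V$ is a nontrivial module. Choose $z\in P$ whose image in $P/C_P(V)$ is central of order $p$. Then $C_V(z)=0$. For $x\in P$, the subspaces $C_V(xz^i)$ with $0\le i<p$ are independent. Indeed, after extending scalars, they meet each eigenspace of $z$ in eigenspaces of $x$ for distinct eigenvalues. So the average of $\dim C_V(x)$ over $x\in P$ is at most $(\dim V)/p$.

Summing over $V$, the average of $\log|Q:C_Q(x)|$ is at least $(1-1/p)\log|Q:C_Q(P)|$. By (b), it is at most $\log m$.

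(d) Suppose that $[P,Q]\ne1$, and choose $x\in P$ inducing an automorphism of order $p$ on $Q$. As in the Hall–Higman reduction, let $R\le Q$ be a minimal $x$-invariant subgroup not centralized by $x$. Since $p\mid q-1$, the element $x$ is diagonalizable on $R/\Phi(R)$. If $R$ were noncyclic, it would be generated by proper $x$-invariant subgroups, all centralized by $x$. So $R=\langle y\rangle$ is cyclic. Then $p$ divides $|N_G(R):C_G(y)|$, which divides $|y^G|$. This contradicts $\mathcal H(q,p)$. ∎

### Proof of the corollaries

In Corollary 2 the conditions are necessary by Sylow's theorem. They are sufficient by Theorem 1(b) and (d).

In Corollary 3, every composition factor has a nilpotent Hall $\{p,q\}$-subgroup for all $p,q\in\pi$. A group with this property has a nilpotent Hall $\pi$-subgroup [Mo, Lemma 3.4]. So (D) gives a solvable Hall $\pi$-subgroup $H$ of $G$ containing a conjugate of every $\pi$-subgroup. Let $(P_p)$ be a Sylow basis of $H$. For $p<q$, the group $P_pP_q$ has a normal Sylow $q$-subgroup by Theorem 1(a). The last assertion follows from Theorem 1(b) and (d). ∎

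## 3. Proof of Theorem 2.3

Let $S$ be a simple group satisfying $\mathcal H(q,p)$, with $p<q$. We may assume that $pq$ divides $|S|$. If a Sylow $q$-subgroup is cyclic, its generator centralizes a Sylow $p$-subgroup and we are done. So we assume that **the Sylow $q$-subgroups of $S$ are noncyclic**.

By [B+, Theorem 2.2], a nonabelian simple group of order divisible by an odd prime $q$ has a class of $q$-elements of even size. Hence $3\le p<q$.

### 3.1 Alternating and sporadic groups

A $q$-cycle has $\binom nq(q-1)!$ conjugates in $\mathsf S_n$. This number is divisible by the odd prime $p$, so $S$ is not alternating.

The table below lists all sporadic groups, together with the Tits group, whose order is divisible by $q^2$ for some $q\ge5$. For each it gives $|C_S(y)|$ for one element $y$ of order $q$, taken from [At].

| $q$ | $S$ and the order of $C_S(y)$ |
|---|---|
| 5 | $HS, McL$: $25$; $J_2,{}^2F_4(2)'$: $50$; $He,Ru,Suz,Co_3$: $300$; $Co_2,Fi_{22}$: $600$; $Th$: $3000$; $Ly$: $3750$; $Co_1$: $15000$; $Fi_{23}$: $25200$; $HN$: $500000$; $Fi_{24}'$: $907200$; $B$: $6000000$; $M$: $2^8\cdot3^3\cdot5^9\cdot7$ |
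| 7 | $O'N$: $49$; $He$: $98$; $Co_1,Th$: $1176$; $Fi_{24}'$: $2058$; $B$: $2^8\cdot3^2\cdot5\cdot7^2$; $M$: $2^4\cdot3^2\cdot5\cdot7^6$ |
| 11 | $J_4$: $242$; $M$: $2^6\cdot3^3\cdot5\cdot11^2$ |
| 13 | $M$: $2^3\cdot3\cdot13^3$ |

In every case, each odd prime smaller than $q$ divides $|y^S|$. So none of these groups occurs.

### 3.2 Defining characteristic

Now $S=G/Z(G)$, where $G=\mathbf G^F$ and $\mathbf G$ is a simple, simply connected algebraic group in characteristic $\ell$. By Lemma 2.1, $G$ satisfies $\mathcal H(q,p)$.

A Sylow $\ell$-subgroup of $S$ contains its centralizer [GLS, Corollary 3.1.4], so $p\ne\ell$. The group $G$ contains a regular unipotent element, and every semisimple element commuting with it is central [Ca, Propositions 5.1.5 and 5.1.7]. So $q\neq\ell$, as observed in [B+].

### 3.3 Classical groups

Let $I=I(V)$ be the full linear, unitary, symplectic or orthogonal group corresponding to $S$, with field parameter $r$. Put $\Omega=I'$, so that $S=\Omega/Z(\Omega)$. It suffices to find an abelian Hall $\{p,q\}$-subgroup of $I$. Lemma 2.1 gives

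$$p\nmid|I:C_I(y)|\quad\text{for every $q$-element }y\in\Omega.\tag{2}$$

Here we use that $I=\Omega C_I(y)$ in the linear and unitary cases, and that $|I:\Omega|$ is a power of $2$ in the other cases.

Put $(u,\delta)=(r,1)$ in the linear case, $(-r,1)$ in the unitary case, and $(r^2,2)$ otherwise. Let $d$ and $e$ be the orders of $u$ modulo $p$ and $q$ respectively. Then $\delta d\mid p-1$ and $\delta e\mid q-1$.

If $\delta=1$, put $v=u^e$. If $\delta=2$, put $v=\eta r^e$, where $\eta=\pm1$ is chosen so that $v\equiv1\pmod q$. We write $\mathrm{GL}_k(-t)$ for $\mathrm{GU}_k(t)$.

A *block* is a subspace of dimension $\delta e$ that is nondegenerate if there is a form, and of type $\eta$ in the orthogonal case. Write
$$V=V_1\perp\dots\perp V_w\perp V_0,$$
where $V_1,\dots,V_w$ are blocks and $V_0$ contains no block. We use the following standard facts; see [We] and [FS].

1. The group $I(V_i)$, for $i\ge1$, contains a cyclic subgroup $T_i\cong\mathrm{GL}_1(v)$. Its elements of order $q$ have $(q-1)/(\delta e)$ different characteristic polynomials. A Sylow $q$-subgroup of $I$ lies in $\mathrm{GL}_1(v)\wr\mathsf S_w$.

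2. Let $y\in T_1\times\dots\times T_w$ have order $q$. Suppose it has one of these polynomials on $k$ blocks, another on $k'$ blocks, and is trivial on the sum $U$ of the remaining summands. Then $C_I(y)\cong\mathrm{GL}_k(v)\times\mathrm{GL}_{k'}(v)\times I(U)$.

3. The index $|I(V_1):T_1|$ is divisible by $u^i-1$ for $1\le i<e$.

4. An odd prime other than $\ell$ that divides $|I(V_0)|$ divides $v+1$ or some $u^i-1$ with $1\le i<e$.

Facts 3 and 4 follow from the order formulas. For fact 4, note that $\dim V_0<\delta e$ unless $V_0$ is orthogonal of dimension $2e$ and type $-\eta$.

Let $y_k$ denote an element as in fact 2 with $k'=0$. All $q$-elements of $I$ lie in $\Omega$ unless $\delta e=1$. Since the Sylow $q$-subgroups are noncyclic, $w\ge2$.

*Step 1: $e\le d$.* Otherwise $e>1$, and by fact 3 the prime $p$ divides $|I(V_1):T_1|$. This index divides $|I:C_I(y_1)|$, contrary to (2).

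Consequently $\delta e\le p-1<q-1$, so fact 1 provides at least two polynomials.

*Step 2.* Put $c=p$ if $v\equiv1\pmod p$, and otherwise let $c$ be the order of $v$ modulo $p$. Then $2\le c\le p$, and $p$ divides $(v^c-1)/(v-1)$. We claim that $w<c$.

If not, take $y$ as in fact 2 with $k=c-1$ and $k'=1$. When $\delta e=1$, use the eigenvalues $\zeta$ and $\zeta^{1-c}$, where $\zeta$ has order $q$. They are distinct and nontrivial because $2\le c<q$, and they give $\det y=1$. So $y\in\Omega$ in all cases. But
$$\frac{|C_I(y_c)|}{|C_I(y)|}=\frac{|\mathrm{GL}_c(v)|}{|\mathrm{GL}_{c-1}(v)|\,|\mathrm{GL}_1(v)|}=\left|v^{c-1}\,\frac{v^c-1}{v-1}\right|$$
is divisible by $p$, contrary to (2).

*Step 3.* Now $c>w\ge2$, so $p\nmid v+1$. By Step 1 and fact 4, $p\nmid|I(V_0)|$. The group $C_I(y_w)=\mathrm{GL}_w(v)\times I(V_0)$ has index prime to $p$: this follows from (2) if $\delta e>1$, and the group equals $I$ if $\delta e=1$. Hence
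$$|\mathrm{GL}_w(v)|_p=|I|_p>1.$$
So the order of $v$ modulo $p$ is at most $w<c$. This forces $v\equiv1\pmod p$ and $w<p<q$. Therefore the abelian group $T_1\times\dots\times T_w$ contains a Hall $\{p,q\}$-subgroup of $I$.

### 3.4 Suzuki and Ree groups

The groups ${}^2B_2(r)$ and ${}^2G_2(r)$ have cyclic Sylow $q$-subgroups for $q\ge5$. So let $S={}^2F_4(r)$ with $r\ge8$, and put $t_\pm=r\pm\sqrt{2r}+1$. Then
$$|S|_{2'}=(r-1)^2(r+1)^2\,t_+^2\,t_-^2\,(r^2-r+1)(r^4-r^2+1).$$
No prime other than $3$ divides two of the six distinct factors. Since its Sylow subgroups are noncyclic, $q$ divides some $t\in\{r-1,r+1,t_+,t_-\}$.

By [Sh], $S$ has an abelian subgroup $T$ of order $t^2$. It also has an element $y$ of order $q$ with centralizer $C_t\times\mathrm{SL}_2(r)$ if $t=r\pm1$, and $C_t\times{}^2B_2(r)$ if $t=t_\pm$. Each of the five factors other than $t$ divides $|y^S|$, and so is prime to $p$. Thus $T$ contains a Hall $\{p,q\}$-subgroup.

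### 3.5 The other exceptional groups

Let $F$ define an $\mathbb F_r$-structure. Put $u=r$ for $E_6(r)$ and $u=-r$ for ${}^2E_6(r)$; both groups are denoted $E_6$ below. In the other types, choose $u=\pm r$ so that the order of $u$ modulo $q$ is not $2$ modulo $4$. In all cases let $e$ be the order of $u$ modulo $q$.

We write order polynomials in the variable $u$, ignoring signs and powers of $u$. They are as follows.

- $G_2$: $\Phi_1^2\Phi_2^2\Phi_3\Phi_6$
- ${}^3D_4$: $\Phi_1^2\Phi_2^2\Phi_3^2\Phi_6^2\Phi_{12}$
- $F_4$: $\Phi_1^4\Phi_2^4\Phi_3^2\Phi_4^2\Phi_6^2\Phi_8\Phi_{12}$
- $E_6$: $\Phi_1^6\Phi_2^4\Phi_3^3\Phi_4^2\Phi_5\Phi_6^2\Phi_8\Phi_9\Phi_{12}$
- $E_7$: $\Phi_1^7\Phi_2^7\Phi_3^3\Phi_4^2\Phi_5\Phi_6^3\Phi_7\Phi_8\Phi_9\Phi_{10}\Phi_{12}\Phi_{14}\Phi_{18}$
- $E_8$: $\Phi_1^8\Phi_2^8\Phi_3^4\Phi_4^4\Phi_5^2\Phi_6^4\Phi_7\Phi_8^2\Phi_9\Phi_{10}^2\Phi_{12}^2\Phi_{14}\Phi_{15}\Phi_{18}\Phi_{20}\Phi_{24}\Phi_{30}$

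An odd prime $s\neq\ell$ divides $\Phi_k(u)$ exactly when $k$ is the order of $u$ modulo $s$ times a power of $s$.

We use the generic Sylow theory of [BM]. The order polynomial of an $F$-stable connected reductive subgroup divides that of $\mathbf G$. In every such subgroup, Sylow $\Phi_k$-tori exist and are conjugate under the group of fixed points. A torus with order polynomial $\Phi_k^a$ has fixed point group $(C_{|\Phi_k(u)|})^a$.

Since the Sylow $q$-subgroups are noncyclic, the list above shows that $\Phi_e^2$ divides the order polynomial of $\mathbf G$. Centralizers of semisimple elements of $\mathbf G$ are connected, so $\mathcal H(q,p)$ gives:

$$\text{if }p\mid\Phi_k(u),\text{ then every $q$-element of $G$ centralizes a Sylow $\Phi_k$-torus of }\mathbf G.\tag{3}$$

Suppose first that $G=E_8$ and $q=5$, so that $p=3$. Let $d\in\{1,2\}$ be the order of $u$ modulo $3$. The Sylow $\Phi_d$-tori and the Sylow $\Phi_{3d}$-tori are maximal tori. By (3), an element of order $5$ lies in one of each. Then $5$ divides both $\Phi_d(u)$ and $\Phi_{3d}(u)$, which is impossible.

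Hence $q$ is a good prime for $\mathbf G$, and it does not divide $|Z(\mathbf G)|$. Therefore (see [CE, §13.2]):

$$\text{if a $q$-subgroup $A$ lies in a torus, then $C_{\mathbf G}(A)$ is a Levi subgroup and }A\le Z(C_{\mathbf G}(A))^\circ.\tag{4}$$

For each possible pair $(G,e)$, the next table gives a Levi subgroup $\mathbf L=C_{\mathbf G}(\mathbf T)$, where $\mathbf T$ is a torus with order polynomial $\Phi_e$. The factor before the dot is the order polynomial of $Z(\mathbf L)^\circ$.

| $G$ | $e$ | $\mathbf L$ | order polynomial of $\mathbf L$ |
|---|---|---|---|
| $G_2$ | 1 | $\Phi_1.A_1$ | $\Phi_1^2\Phi_2$ |
| ${}^3D_4$ | 1 | $\Phi_1.A_1(u^3)$ | $\Phi_1^2\Phi_2\Phi_3\Phi_6$ |
| | 3 | $\Phi_3.A_2$ | $\Phi_1^2\Phi_2\Phi_3^2$ |
| $F_4$ | 1 | $\Phi_1.A_2A_1$ | $\Phi_1^4\Phi_2^2\Phi_3$ |
| | 3 | $\Phi_3.A_2$ | $\Phi_1^2\Phi_2\Phi_3^2$ |
| | 4 | $\Phi_4.B_2$ | $\Phi_1^2\Phi_2^2\Phi_4^2$ |
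| $E_6$ | 1 | $\Phi_1.A_2^2A_1$ | $\Phi_1^6\Phi_2^3\Phi_3^2$ |
| | 2 | $\Phi_2.A_2(u^2)A_1$ | $\Phi_1^3\Phi_2^4\Phi_3\Phi_4\Phi_6$ |
| | 3 | $\Phi_3.A_2^2$ | $\Phi_1^4\Phi_2^2\Phi_3^3$ |
| | 4 | $\Phi_1\Phi_4.{}^2A_3$ | $\Phi_1^3\Phi_2^3\Phi_4^2\Phi_6$ |
| | 6 | $\Phi_6.A_2(u^2)$ | $\Phi_1^2\Phi_2^2\Phi_3\Phi_4\Phi_6^2$ |
| $E_7$ | 1 | $\Phi_1.A_3A_2A_1$ | $\Phi_1^7\Phi_2^4\Phi_3^2\Phi_4$ |
| | 3 | $\Phi_3.A_2A_1(u^3)$ | $\Phi_1^3\Phi_2^2\Phi_3^3\Phi_6$ |
| | 4 | $\Phi_4.{}^2D_4A_1$ | $\Phi_1^4\Phi_2^4\Phi_3\Phi_4^2\Phi_6\Phi_8$ |
| $E_8$ | 1 | $\Phi_1.A_4A_2A_1$ | $\Phi_1^8\Phi_2^4\Phi_3^2\Phi_4\Phi_5$ |
| | 3 | $\Phi_3.{}^3D_4A_2$ | $\Phi_1^4\Phi_2^3\Phi_3^4\Phi_6^2\Phi_{12}$ |
| | 4 | $\Phi_4.{}^2D_6$ | $\Phi_1^5\Phi_2^5\Phi_3\Phi_4^4\Phi_5\Phi_6\Phi_8\Phi_{10}\Phi_{12}$ |
| | 5 | $\Phi_5.A_4$ | $\Phi_1^4\Phi_2^2\Phi_3\Phi_4\Phi_5^2$ |
| | 8 | $\Phi_8.{}^2D_4$ | $\Phi_1^3\Phi_2^3\Phi_3\Phi_4\Phi_6\Phi_8^2$ |
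| | 12 | $\Phi_{12}.{}^3D_4$ | $\Phi_1^2\Phi_2^2\Phi_3^2\Phi_6^2\Phi_{12}^2$ |

These subgroups appear in the lists of [De] and [DM]. For $e=1$ they are Levi factors of maximal parabolic subgroups, twisted by $-1$ if $u=-r$; some of them are used similarly in [B+]. The other rows for $F_4,\dots,E_8$ can be seen inside rational forms of these subsystem subgroups:

- $A_2^2$ and $B_4$ in $F_4$;
- $A_2^3$ and $D_5$ in $E_6$;
- $D_4A_1^3$ and $D_6A_1$ in $E_7$;
- $D_4^2$, $D_8$ and $A_4^2$ in $E_8$.

Let $y\in\mathbf T^F$ have order $q$, and put $\mathbf M=C_{\mathbf G}(y)\ge\mathbf L$. By (4), $y\in Z(\mathbf M)^\circ\le Z(\mathbf L)^\circ$. So $\Phi_e$ divides the order polynomial of $Z(\mathbf M)^\circ$. This gives $\mathbf T\le Z(\mathbf M)^\circ$, and hence $C_{\mathbf G}(y)=\mathbf L$.

**Claim.** *$\Phi_e$ is the only cyclotomic factor of the order polynomial of $\mathbf G$ whose value is divisible by $p$.*

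Suppose that $\Phi_k$ is such a factor, with $k\ne e$. By (3), it has the same multiplicity for $\mathbf L$ as for $\mathbf G$. The table leaves two cases:
$$(G,e,k)=({}^3D_4,3,1)\qquad\text{or}\qquad(G,e,k)=(E_7,4,8).$$
In the second case $p\equiv1\pmod8$, so $q>17$. In both cases $\Phi_e$ is the only factor whose value is divisible by $q$.

Let $\mathbf S$ be a Sylow $\Phi_k$-torus; it has dimension $2$, respectively $4$. Since $\dim\mathbf S+4$ exceeds the rank of $\mathbf G$, the order polynomial of $C_{\mathbf G}(\mathbf S)$ is not divisible by $\Phi_e^2$. So $C_G(\mathbf S)$ has cyclic Sylow $q$-subgroups. By (3), all subgroups of order $q$ in $G$ are conjugate. Thus they all have centralizers conjugate to $\mathbf L$.

Take $A\cong C_q\times C_q$ in the fixed points of a Sylow $\Phi_e$-torus, and consider the roots of $\mathbf G$ with respect to a maximal torus containing $A$. By (4), $\Phi_e^2$ divides the order polynomial of $Z(C_{\mathbf G}(A))^\circ$. So the roots trivial on $A$ form a system $R_0$ of rank $0$, respectively at most $3$. Hence $|R_0|=0$, respectively $|R_0|\le12$.

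Each of the $q+1$ subgroups of order $q$ in $A$ lies in the kernel of exactly $6$, respectively $26$, roots. A root outside $R_0$ is trivial on at most one of these subgroups. Therefore $6(q+1)\le24$, respectively $14(q+1)\le126$. Both inequalities are false, and the claim follows.

For every divisor $j$ of $e$, the factor $\Phi_j$ occurs in the order polynomial. So the claim shows that $e$ is the order of $u$ modulo $p$, whence $e<p$. It also shows that $\Phi_{ep}$ does not occur.

Suppose that $q$ divides the value of a factor other than $\Phi_e$. Then $\Phi_{eq}$ occurs. Since $e<p<q$, the order polynomials force $q\in\{5,7\}$ and $e\le2$. They then show that $\Phi_{ep}$ also occurs, a contradiction.

Hence the fixed points of a Sylow $\Phi_e$-torus contain a Hall $\{p,q\}$-subgroup of $G$. This completes the proof of Theorem 2.3. ∎

## 4. Proof of Theorem 4

The "if" statements are contained in Theorem 1.

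(b) Suppose that $p\nmid q-1$. Following [B+], take $G=\mathrm{A\Gamma L}_1(q^p)$. Its nontrivial $q$-elements form a single class, of size $q^p-1\equiv q-1\not\equiv0\pmod p$. Its normal Sylow $q$-subgroup is self-centralizing, and $p$ divides $|G|$. So $\mathcal H(q,p)$ holds, but there is no nilpotent Hall $\{p,q\}$-subgroup.

(a) Suppose that $p>q$. Choose a prime $r\equiv1\pmod{pq^3}$ and let $G=\mathrm{SL}_q(r)$. The diagonal subgroup $T$ contains a Sylow $p$-subgroup $P$. The monomial subgroup $M$ contains a Sylow $q$-subgroup $Q$.

An element of $Q\setminus T$ permutes the coordinate axes as a $q$-cycle. Its characteristic polynomial is therefore $X^q-(-1)^{q-1}$, which has $q$ distinct roots in $\mathbb F_r$. So every $q$-element of $G$ is diagonalizable over $\mathbb F_r$, and $\mathcal H(q,p)$ holds.

The group $Q\cap T$ acts on the coordinate axes by distinct characters. Hence $Q$ is absolutely irreducible and $|Z(Q)|=q$. Since $|Q|\ge q^4$, the group $Q\cap T$ is the only abelian subgroup of index $q$ in $Q$. Therefore $N_G(Q)\le N_G(Q\cap T)\le M$.

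A Sylow $p$-subgroup of $G$ normalizing $Q$ would thus be $P$, which is normal in $M$. It would then commute with $Q$ and consist of scalars, which is false. ∎

## 5. Proof of Theorem 5

We first show that condition (C) can be read from class sizes.

**Lemma 5.1.** *Let $N\trianglelefteq G$ and $P_0\in\mathrm{Syl}_p(N)$. Then (C) holds if and only if, for every $q$-element $xN$ of $G/N$, there is $y\in xN$ with $|y^G|_p=|(xN)^{G/N}|_p$.*

*Proof.* Write $D/N=C_{G/N}(xN)$. For $y\in xN$ we have $|y^G|=|(xN)^{G/N}|\cdot|D:C_G(y)|$. So the equality in the lemma says that $y$ centralizes a Sylow $p$-subgroup of $D$. Such a $y$ centralizes a Sylow $p$-subgroup of $N$, and then $x\in NC_G(P_0)$. This proves the "if" part.

Conversely, assume (C), and let $E=C_{N\langle x\rangle}(P_0)$. Then $E$ meets $xN$. Since $P_0\in\mathrm{Syl}_p(N\langle x\rangle)$, we have $E=Z(P_0)\times K$ with $K=O_{p'}(E)$. So $K\cap xN$ is nonempty, and its size $|K\cap N|$ is prime to $p$. A Sylow $p$-subgroup of $D$ containing $P_0$ acts on this set by conjugation, and therefore fixes some element $y$. ∎

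Lemma 2.2 leaves one case undecided, and this case does occur. For $G=\mathsf S_5$, $N=\mathsf A_5$ and $(p,q)=(3,2)$, condition (C) holds and $\nu_2(N)=5$, but $\nu_2(G)=15$. The next proposition controls such cases.

For a nonabelian simple group $S$ and $P\in\mathrm{Syl}_p(S)$, put
$$\mathcal O(S)=S\,C_{\mathrm{Aut}(S)}(P)/S\ \trianglelefteq\ \mathrm{Out}(S).$$

**Proposition 5.2.** *Suppose that $P$ normalizes, but does not centralize, some $Q\in\mathrm{Syl}_q(S)$. Then $\mathcal O(S)$ has cyclic Sylow $q$-subgroups.*

*Proof.* Suppose not. Then $\mathrm{Out}(S)$ has noncyclic Sylow $q$-subgroups. So $S$ is of Lie type (we regard $\mathsf A_6$ as $\mathrm{PSL}_2(9)$), and it is not a Suzuki or Ree group. Write $S=G/Z(G)$ as in §3.2, with field parameter $r=\ell^f$ and Weyl group $W$.

We use the structure of $\mathrm{Out}(S)$ given in [GLS, Theorem 2.5.12]. We also use Minkowski's lemma: if a nontrivial automorphism of finite order of a lattice $Y$ is trivial on $Y/pY$, then $p=2$ and the automorphism has order $2$.

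*Case 1: $q=\ell$.* Then $S$ is untwisted of type $A_n$ ($n\ge2$), $D_n$ or $E_6$. A Sylow $q$-subgroup of $\mathrm{Out}(S)$ is the direct product of a cyclic group of field automorphisms and $\langle\gamma\rangle$, where $\gamma$ is a graph automorphism of order $q$. Every noncyclic subgroup of this product contains $\gamma$. Since $\mathcal O(S)$ is normal, $\gamma\in\mathcal O(S)$.

The group $N_S(Q)$ is a Borel subgroup. So the standard split torus $T=\mathbf T^F$ contains a Sylow $p$-subgroup of $G$. Hence $p\nmid|W|$. In particular $p$ is odd and prime to $|Z(G)|$, and we may identify $P$ with the Sylow $p$-subgroup of $T$.

Now $\gamma$ acts on $P$ as some $g\in N_G(P)$. The maximal tori $\mathbf T$ and $\mathbf T^g$ are conjugate in $C_{\mathbf G}(P)^\circ$, so $\gamma$ acts on $P$ as some $w\in W$. Let $Y$ be the cocharacter lattice of $\mathbf T$. Then $w^{-1}\gamma$ is trivial on $\Omega_1(P)\cong Y/pY$, and hence on $Y$. But no nontrivial diagram symmetry lies in $W$.

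*Case 2: $q=2\ne\ell$.* By [Ko], for a simple group of Lie type in odd characteristic, $N_S(Q)$ is the direct product of $Q$ and a group of odd order, with two families of exceptions. These are the Ree groups and the groups $\mathrm{PSp}_{2n}(r)$ with $n\ge1$ and $r\equiv\pm3\pmod8$. Since $[P,Q]\neq1$, the group $S$ is in the second family. Then $f$ is odd and $|\mathrm{Out}(S)|_2=2$, a contradiction.

*Case 3: $q$ is odd and $q\ne\ell$.* Then $q\mid f$, and for some $\epsilon=\pm1$ with $q\mid r-\epsilon$ one of the following holds:

- $G=\mathrm{SL}_n^\epsilon(r)$ and $q\mid n$;
- $G=E_6^\epsilon(r)$ and $q=3$;
- $G=D_4(r)$ and $q=3$.

We replace $P$ and $Q$ by the corresponding Sylow subgroups of $G$. Then $P$ still normalizes $Q$.

By [Ma, Theorem 5.14], $N_G(Q)$ normalizes a Sylow $\Phi_e$-torus $\mathbf T$, where now $e$ is the order of $r$ modulo $q$. Among our groups, the only exceptions to that theorem are $\mathrm{SL}_3^\epsilon(r)$ with $q=3$ and $\epsilon r\equiv4,7\pmod9$. They do not arise, because $r$ is a cube when $q=3$.

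In each of the three cases, $\mathbf T$ is a maximal torus. If $Y$ is its cocharacter lattice, then $T=\mathbf T^F\cong Y/(r-\epsilon)Y$ and $N_G(\mathbf T)/T\cong W$. Also $q$ divides $|W|$.

The group $O_p(T)$ is normal in $N_G(\mathbf T)$. So it lies in $P$ and is normalized by $Q$, and therefore it commutes with $Q$. If $O_p(T)\ne1$, then an element of order $q$ in $W$ is trivial on $Y/pY$, contrary to Minkowski's lemma. Hence $p\nmid r-\epsilon$ and $|W|_p=|G|_p>1$.

If $p=2$, then $r$ is even, and the order formulas give $|G|_2>|W|_2$. So $p$ is odd. The images of $P$ and $Q$ in $W$ show that $p\nmid\nu_q(W)$. This is impossible in each case:

- $W=\mathsf S_n$ has no Hall $\{p,q\}$-subgroup for odd primes $p,q\le n$ [Ha, Theorem A4].
- $W(E_6)\cong\mathrm{PSp}_4(3).2$ has order $2^7\cdot3^4\cdot5$, so $p=5$, but $\nu_3(W)=160$.
- $W(D_4)$ has order $2^6\cdot3$. ∎

### Completion of the proof

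The character table determines the class sizes and the normal subgroups, as unions of classes. It determines the character tables of the quotients, together with the induced maps on classes. By a theorem of G. Higman, it determines which classes consist of $q$-elements. By work of Kimmerle and Sandling, it determines the isomorphism type of each minimal normal subgroup. See [NS, §4 and Theorem 4.1] for these facts.

Let $N$ be a minimal normal subgroup of $G$, let $P_0\in\mathrm{Syl}_p(N)$, and let $Q\in\mathrm{Syl}_q(G)$. By (1) and induction, it suffices to decide from the table whether $p$ divides $\nu_q(NQ)$.

We know $N$ up to isomorphism, and Lemma 5.1 tells us whether (C) holds. So Lemma 2.2 decides the question unless
$$\text{(C) holds},\qquad p\nmid\nu_q(N),\qquad q\ \text{divides}\ |N_N(P_0):C_N(P_0)|.$$
Assume these three conditions. Then $N=S_1\times\dots\times S_k$, where each $S_i$ is isomorphic to a nonabelian simple group $S$ satisfying the hypothesis of Proposition 5.2.

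Since $Q\le NC_G(P_0)$ and $P_0\cap S_i\ne1$, the group $Q$ normalizes every $S_i$. Let $A_i\le\mathrm{Aut}(S_i)$ be the group induced by $NQ$, and let $Q_i$ be the image of $Q$ in $A_i$. Then $A_i/S_i$ is a $q$-subgroup of $\mathcal O(S_i)$, so it is cyclic.

By the Frattini argument, $N_G(Q)$ permutes the $S_i$ transitively. So $|A_i:S_i|=q^a$ does not depend on $i$. All subgroups of order $q^a$ in $\mathcal O(S)$ are conjugate, by Proposition 5.2. Hence $S$ and $a$ determine $A_i$ up to isomorphism.

An element $s_1\cdots s_k\in N$ normalizes $Q$ if and only if $[Q,s_i]\le Q\cap S_i$ for all $i$. This holds if and only if each $s_i$ normalizes $Q_i$. Therefore
$$\nu_q(NQ)=\nu_q(A_1)^k,$$
and it remains to determine $a$ from the table.

The group $C_G(N)$ is the largest normal subgroup meeting $N$ trivially. So the table of $\overline G=G/NC_G(N)$ is known. The image of $Q$ in $\overline G$ is a subdirect product of the groups $A_i/S_i$, and hence is abelian of exponent $q^a$.

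The kernel of the action of $\overline G$ on $\{S_1,\dots,S_k\}$ has index prime to $q$ and embeds in the solvable group $\mathrm{Out}(S)^k$. So $\overline G$ is $q$-solvable. By the Hall–Higman Lemma 1.2.3, $\overline G/O_{q'}(\overline G)$ has a normal Sylow $q$-subgroup $B$, which is abelian of exponent $q^a$.

The group $G$ induces a $q'$-group of automorphisms on $B$. Let $1\ne B_1\le B$ be $G$-invariant. By Maschke's theorem, $\Phi(B_1)$ is the intersection of the maximal proper $G$-invariant subgroups of $B_1$. So the lattice of normal subgroups determines the series
$$B\ge\Phi(B)\ge\Phi(\Phi(B))\ge\cdots.$$
The number of nontrivial terms in this series is $a$. ∎
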